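\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of one-dimensional symmetry\\
for a convolution equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hamel and Valdinoci showed that the monotone (or stable) solutions
of a semilinear convolution equation in the plane depend on one variable only.
We derive their theorem from a single identity, obtained by expanding a square.
No Harnack, stability or Poincar\'e inequality is needed.
\end{abstract}

\bigskip

\section*{Introduction}

This note is concerned with the convolution operator
$$ {\mathcal{L}} u(x):= \int_{\R^n}\big( u(x)-u(y)\big)\,k(x-y)\,dy. $$
Throughout, the kernel~$k:\R^n\to[0,+\infty)$ is measurable and even,
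has integral~$1$, and satisfies
\begin{equation}\label{KER}
k>0 \ \mbox{ in some ball } B_{r_0}
\qquad\mbox{and}\qquad
\mu:=\int_{\R^n}|\zeta|^2\,k(\zeta)\,d\zeta<+\infty,
\end{equation}
where~$B_r$ is the open ball of radius~$r$ about the origin.
This covers the kernels of Hamel and Valdinoci~\cite{HV}, who require
$m_0\chi_{B_{r_0}}\le k\le M_0\chi_{B_{R_0}}$ with positive
constants~$m_0$, $M_0$, $r_0$, $R_0$.

The equation under study is
\begin{equation}\label{EQ}
{\mathcal{L}} u=f(u).
\end{equation}
It describes the steady states of populations with nonlocal dispersal,
and also appears as a model for phase transitions; see~\cite{Bates}, where
one-dimensional solutions are constructed.
\medskip

The symmetry problem for~\eqref{EQ} is modeled on a question that
De Giorgi~\cite{EDG} asked about the Laplacian:

\begin{conj}\label{C:DG}
If~$n\le8$, every bounded solution of~$-\Delta u=u-u^3$ in~$\R^n$
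with~$\partial_{x_n}u>0$ is one-dimensional, that is, of the
form~$u(x)=u_\star(\omega\cdot x)$ with~$u_\star:\R\to\R$ and~$\omega\in\R^n$.
\end{conj}

Conjecture~\ref{C:DG} was proved for~$n=2$ in~\cite{GG} (see also~\cite{BCN})
and for~$n=3$ in~\cite{AC}. For~$n\le8$ it was proved in~\cite{S}
when~$u\to\pm1$ as~$x_n\to\pm\infty$, and a proof without this condition is
announced in the recent preprint~\cite{OAI}. There are counterexamples
for~$n\ge9$, see~\cite{DKW}.
\medskip

In the plane, analogues for the fractional Laplacian were obtained
in~\cite{CSM, SV, CS} by means of a local extension problem; other approaches to
nonlocal symmetry results can be found in~\cite{CSV, Bucur, GL}.
For equation~\eqref{EQ}, the analogue is the main result of~\cite{HV}.
Our purpose is to give a simpler proof of it, which works
for all the kernels described above:

\begin{thm}\label{MAIN}
Let~$f\in C^1(\R)$, and let~$u\in C^1(\R^2)$ be a bounded solution of~\eqref{EQ}
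in~$\R^2$ with bounded gradient. If~$\partial_{x_2}u>0$ everywhere,
then~$u$ is one-dimensional.
\end{thm}

We know of two earlier routes to results of this kind for compactly
supported kernels. The first is that of~\cite{HV, RS, HRSV}.
Following~\cite{BCN, AC}, one shows that
$v=\partial_{x_1}u/\partial_{x_2}u$ is constant. The Cauchy--Schwarz inequality
gives an energy estimate for~$v$, whose error term contains the
ratio~$\partial_{x_2}u(x)/\partial_{x_2}u(y)$. This ratio is controlled by a Harnack
inequality, taken in~\cite{HV} from~\cite{Coville}. One limit then shows that the energy
is finite, and a second one that it vanishes.
The other route, due to Fazly and Gui~\cite{FG}, avoids the Harnack inequality.
They first prove that the second variation is nonnegative, then deduce from
this a Poincar\'e inequality of Sternberg--Zumbrun type, and finally insert a logarithmic
cut-off. (Their symmetry theorem is stated for singular kernels, but the two
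inequalities are given for general even ones.)

We keep the quotient~$v$ from the first route and the classical logarithmic cut-off
from the second. The Harnack, stability and Poincar\'e inequalities are all
replaced by the identity~\eqref{ID} below, whose right-hand side does not
involve~$\partial_{x_2}u$ at all.

The computation behind this identity is the well-known ground state
representation (see~\cite{FS} for nonlocal forms). Its use for Liouville theorems is
also known: it underlies Pinchover's comparison principle~\cite{P}
and the version on graphs in~\cite[Theorem~2.1]{DKP}, which is the argument closest
to ours. There, the representation is applied to the positive part of
a solution, and the conclusion is drawn from criticality theory.
Here we write it for the two derivatives of~$u$, regardless of the sign
of~$\partial_{x_1}u$, and equate the results.

We now give the proof, which does not rely on any of the results quoted above.
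Integrals with no domain indicated are taken over~$\R^2$ or~$\R^2\times\R^2$.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Equation~\eqref{EQ} reads~$k*u=u-f(u)$. Since~$\nabla u$ is bounded, we may
differentiate under the integral sign. Thus~$w:=\partial_{x_1}u$
and~$\psi:=\partial_{x_2}u>0$ satisfy
\begin{equation}\label{LIN}
k*w=c\,w\qquad\mbox{and}\qquad k*\psi=c\,\psi,
\end{equation}
where~$c:=1-f'(u)$ is bounded. We show that~$v:=w/\psi$ is constant.

Let~$\tau$ be a compactly supported Lipschitz function, and let~$(g,\phi)$ be
either~$(\tau v,\psi)$ or~$(\tau,w)$. In both cases~$g\phi=\tau w$
and~$k*\phi=c\,\phi$. Expanding the square and using that~$k$ is even, we get
\begin{align*}
\frac12\iint\big(g(x)-g(y)\big)^2\,\phi(x)\,\phi(y)\,k(x-y)\,dx\,dy
&=\int g^2\phi\,(k*\phi)-\int g\phi\,\big(k*(g\phi)\big)\\
&=\int c\,(\tau w)^2-\int \tau w\,\big(k*(\tau w)\big).
\end{align*}
(Each term of the expansion is integrable. For~$\phi=\psi$, the terms
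with~$g^2(x)$ and~$g^2(y)$ are nonnegative and have
integral~$\int c\,(\tau w)^2<+\infty$, by Tonelli's theorem. Since~$w$ is bounded,
all other terms are dominated by a multiple
of~$(|\tau(x)|+|\tau(y)|)\,k(x-y)$.)
The result is the same for both choices of~$(g,\phi)$, and therefore
\begin{equation}\label{ID}
\begin{split}
&\iint\big(\tau(x)v(x)-\tau(y)v(y)\big)^2\,\psi(x)\,\psi(y)\,k(x-y)\,dx\,dy\\
&\qquad=\iint\big(\tau(x)-\tau(y)\big)^2\,w(x)\,w(y)\,k(x-y)\,dx\,dy.
\end{split}
\end{equation}

Given~$R>1$, take~$\tau:=1$ in~$B_R$, $\tau(x):=2-\log|x|/\log R$
in~$B_{R^2}\setminus B_R$, and~$\tau:=0$ elsewhere.
From~$\tau(x)-\tau(x-\zeta)=\int_0^1\nabla\tau(x-t\zeta)\cdot\zeta\,dt$
(for a.e.~$x$) and Jensen's inequality,
$$ \int\big(\tau(x)-\tau(x-\zeta)\big)^2\,dx\le|\zeta|^2\int|\nabla\tau|^2
=\frac{2\pi\,|\zeta|^2}{(\log R)^2}\int_R^{R^2}\frac{dr}{r}
=\frac{2\pi\,|\zeta|^2}{\log R}. $$
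Hence~\eqref{ID}, with~$\zeta=x-y$ on its right-hand side, gives
$$ \iint_{B_R\times B_R}\big(v(x)-v(y)\big)^2\,\psi(x)\,\psi(y)\,k(x-y)\,dx\,dy
\le\frac{2\pi\mu\,\|w\|_{L^\infty(\R^2)}^2}{\log R}. $$
Letting~$R\to+\infty$ and recalling~\eqref{KER}, we find that~$v(x)=v(y)$ for
a.e.~$(x,y)$ with~$|x-y|<r_0$. So~$v$ is a.e.\ constant on each open disc of
radius~$r_0/2$. Overlapping discs have the same constant, whence
\begin{equation}\label{PROP}
w=a\,\psi\quad\mbox{a.e. in }\R^2,\quad\mbox{for some }a\in\R.
\end{equation}
By continuity, $\partial_{x_1}u=a\,\partial_{x_2}u$ everywhere,
and so~$u(x)=u(0,\,ax_1+x_2)$.
\end{proof}

The extension to stable solutions given in~\cite{HV} follows from the same
argument, again for the larger class of kernels:

\begin{thm}\label{STAB}
Let~$f\in C^1(\R)$, and let~$u\in C^1(\R^2)$ be a bounded solution of~\eqref{EQ}
in~$\R^2$ with bounded gradient. If some measurable
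function~$\psi:\R^2\to(0,+\infty)$ satisfies~${\mathcal{L}}\psi=f'(u)\,\psi$
everywhere, then~$u$ is one-dimensional.
\end{thm}

\begin{proof}
The equations~\eqref{LIN} hold for this~$\psi$ and for~$w:=\partial_{x_i}u$,
$i\in\{1,2\}$. In passing from~\eqref{LIN} to~\eqref{PROP} we used,
besides measurability, only that~$c$ and~$w$ are bounded and that~$\psi$ is positive.
Thus~$\nabla u=\psi\,(a_1,a_2)$ a.e., for some~$a_1,a_2\in\R$.
Choose an orthonormal basis~$\{\omega,e\}$ of~$\R^2$ with~$e\cdot(a_1,a_2)=0$.
The continuous function~$\partial_e u$ vanishes a.e., hence everywhere,
and so~$u(x)=u\big((\omega\cdot x)\,\omega\big)$.
\end{proof}

Finally, identity~\eqref{ID} is valid in every dimension, but cut-offs
with~$\tau=1$ in~$B_R$ and~$\int|\nabla\tau|^2\to0$ do not exist when~$n\ge3$.
The argument therefore does not settle the question, raised in~\cite{HV},
of symmetry for~\eqref{EQ} in higher dimension.

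\end{document}
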